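\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}

\newcommand{\bb}{\mathbb}
\newcommand{\mc}{\mathcal}
\newcommand{\fr}{\mathfrak}
\newcommand{\ovl}{\overline}
\newcommand{\wtl}{\widetilde}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Spec}{Spec}

\title[Restrictions of weakly fair derived functor modules]
{Discretely decomposable restrictions of weakly fair $A_{\mathfrak q}(\lambda)$ to arbitrary reductive subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a derived functor module $A_{\mathfrak q}(\lambda)$ in the weakly fair range and a reductive subgroup under which it decomposes discretely. We prove that the restriction is a direct sum of derived functor modules of the subgroup, each again in the weakly fair range, and that their Levi subalgebras lie in a single complex conjugacy class. The subgroup need not be symmetric, and no classification is used. The proof is an induction on the dimension of the flag variety, which passes through Fock modules on linear slices.
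\end{abstract}

\maketitle

\section{Introduction}

This article asks whether the class of unitary derived functor modules $A_{\fr q}(\lambda)$ is preserved by restriction to reductive subgroups.

Let $G_0$ be a connected real linear reductive group with Cartan involution $\theta$, and let $G'_0$ be a connected $\theta$-stable reductive subgroup. We assume that their complexifications $G\supset G'$ are algebraic. Let $K\supset K'$ be the complexified maximal compact subgroups, with Cartan decompositions $\fr g=\fr k+\fr p$ and $\fr g'=\fr k'+\fr p'$. A $\theta$-stable parabolic subalgebra $\fr q=\fr l+\fr u$ and a character $\lambda$ of $\fr l$ give a $(\fr g,K)$-module $A_{\fr q}(\lambda)$. As in \cite{Os15}, we take $\lambda$ to be linear and unitary, that is, a $\theta$-invariant algebraic character of $L$. It is \emph{weakly fair} if $\lambda+\rho(\fr u)$ is nonnegative on the roots of $\fr u$. In that case $A_{\fr q}(\lambda)$ is unitarizable, and it is discretely decomposable in the sense of Kobayashi \cite{Ko94}, \cite{Ko98} exactly when it is a direct sum of irreducible $(\fr g',K')$-modules.

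Oshima proved the following upper bound for such restrictions.

\begin{fact}[{\cite[Theorem 6.4]{Os15}}]\label{oshima}
Let $(G_0,G'_0)$ be a symmetric pair and let $\lambda$ be weakly fair. If $A_{\fr q}(\lambda)$ is nonzero and discretely decomposable, then it embeds in
\[
\bigoplus_{p\geq0}\bigoplus_{\lambda'}A_{\fr q''}(\lambda')^{\oplus m(\lambda',p)}
\]
for an explicit parabolic subalgebra $\fr q''$ of $\fr g'$ and explicit numbers $m(\lambda',p)$.
\end{fact}

The parameters $\lambda'$ here need not be weakly fair \cite[Remark 6.5]{Os15}. Oshima later computed the branching laws for all symmetric pairs \cite{Os25}, using the classification in \cite{KO}, and found in each case a direct sum of derived functor modules. For discrete series, branching laws were given by Gross--Wallach \cite{GW} for certain symmetric pairs, and by Duflo--Vargas \cite{DV} and Paradan \cite{Pa} for general admissible restrictions. Kitagawa \cite{Ki25} obtained a direct sum of cohomologically induced modules for non-symmetric pairs in the good range, assuming a transitivity condition on $K'$ and a quasi-abelian condition on $\fr q$. He also extended the criterion for discrete decomposability to all reductive subgroups \cite{Ki26}.

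Our main result is Theorem~\ref{main}. It states that for \emph{every} $G'_0$ and every weakly fair $\lambda$, a discretely decomposable restriction has the form
\begin{equation}\label{intro}
A_{\fr q}(\lambda)|_{(\fr g',K')}\simeq\bigoplus_jA_{\fr q_j}(\lambda_j),
\qquad\text{with all $\lambda_j$ weakly fair.}
\end{equation}
Moreover, the Levi factors of the $\fr q_j$ are conjugate under $G'$. Thus the symmetry hypothesis of Fact~\ref{oshima} is removed, and the embedding is replaced by an isomorphism with a sum of unitary modules. A weakly fair module can be reducible. The terms of \eqref{intro} are nevertheless entire derived functor modules, so \eqref{intro} says more than that each irreducible constituent is a summand of one. We do not obtain a closed formula for the multiplicities.

The proof starts from the parabolic subalgebra and the filtration of \cite{Os15}. These can be defined for any subgroup, and they lead to modules $A_{\fr q''}(\mu)$. If $\mu$ is not weakly fair, a convexity argument finds a point of the flag variety whose stabilizer contains all the offending root subgroups. Near that point the problem is to decompose a Fock module on a vector space $V$. Each homogeneous component of a Fock module has a weakly fair parameter on $\bb P(V)$ or on $\bb P(V^*)$, so induction applies. To keep the constituents of a reducible module together, we carry along an algebra of differential operators constructed by Knop \cite{Kn94b}. Our use of half-forms and of the generic stabilizer was suggested by the work of Paradan--Vergne on compact groups \cite{PV}.

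Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:symbol} defines the filtration and its symbol maps, and Section~\ref{sec:knop} computes the action of Knop's algebra on symbols. Section~\ref{sec:slice} passes to a linear slice. Section~\ref{sec:polytope} contains two lemmas on moment polytopes. The induction and the proof of \eqref{intro} are in Section~\ref{sec:branch}.

\section{Derived Functor Modules}\label{sec:prelim}

In the induction the group varies, so we let $G'$ be any connected complex reductive group with an involution $\theta$, and let $K'$ be the identity component of $(G')^\theta$. We identify $\fr g'$ with its dual by the trace form $\langle\,,\rangle$ of a faithful representation of $G'\rtimes\langle\theta\rangle$. Let $\fr h$ be the centralizer of a Cartan subalgebra of $\fr k'$ and let $W$ be its Weyl group. Every $\theta$-stable parabolic subalgebra is $K'$-conjugate to one containing $\fr h$. A bar denotes passage to the opposite roots.

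For a $\theta$-stable Levi subalgebra $\fr l$, we write $\fr l=\fr l_c\oplus\fr l_n$, where $\fr l_n$ is the ideal generated by $\fr l\cap\fr p'$ and $\fr l_c\subset\fr k'$ is its orthogonal complement. Capital letters denote the corresponding connected groups.

If $Y\subset X$ are smooth and irreducible, with $Y$ closed, and $\mc L$ is a locally free sheaf on $X$, we write $\mc H_Y(\mc L)$ for the local cohomology sheaf in degree $\operatorname{codim}Y$. A section of it is zero as soon as it vanishes on an open set meeting $Y$.

\begin{de}
A \emph{datum} $(\fr r,\mu)$ consists of a $\theta$-stable parabolic subalgebra $\fr r\supset\fr h$, with nilradical $\fr u(\fr r)$, and a $\theta$-invariant algebraic character $\mu$ of its Levi subgroup. Its \emph{parameter} is $\mu+\rho(\fr u(\fr r))$. Two data are \emph{associate} if an element of $W$ carries the Levi subalgebra and the parameter of one to those of the other.
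\end{de}

By \cite[Theorem 4.1]{Os15},
\[
A_{\fr r}(\mu)=\Gamma\bigl(G'/\bar R,\ \mc H_{K'/(K'\cap\bar R)}(\mc L_\mu)\bigr).
\]
This module has finite length and infinitesimal character $\mu+\rho$. The algebra $D_{\fr r}(\mu)$ of global differential operators on $\mc L_\mu$ acts on it.

\begin{fact}[\cite{KV}, \cite{Vo}]\label{fair}
If $(\fr r,\mu)$ is weakly fair, then $A_{\fr r}(\mu)$ is unitarizable, and it is simple or zero as a $D_{\fr r}(\mu)$-module.
\end{fact}

For a connected group $H$, the \emph{$H$-finite part} of a module over its Lie algebra is the sum of the finite-dimensional submodules that integrate to algebraic representations of $H$.

\begin{lem}\label{stages}
Let $\fr m+\fr n\supset\fr r$ be a $\theta$-stable parabolic subalgebra, and put $\delta_N=\Gamma(N,\mc H_{N\cap K'}(\mc O))$. Then $A_{\fr r}(\mu)$ is the $K'$-finite part of $\delta_N\otimes A_{\fr r\cap\fr m}(\mu)$, and $D_{\fr r}(\mu)$ is the $G'$-finite part of $D(N)\otimes D_{\fr r\cap\fr m}(\mu)$. Here $\fr g'$ acts through a homomorphism $U(\fr g')\to D(N)\otimes U(\fr m)$ that does not depend on the datum.
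\end{lem}

\begin{proof}
The tensor products are the spaces of sections over the open set $O=N\times M/(\bar R\cap M)$ of $G'/\bar R$. The homomorphism is the usual formula for the action on the big cell of $G'/M\bar N$. Let $v$ be an $H$-finite section over $O$, where $H=K'$ or $G'$. The translate by $h\in H$ of $h^{-1}v$ is a section over $hO$. These sections agree on overlaps because their derivative in $h$ is zero, so they glue to a global section.
\end{proof}

Let $\fr c$ be the intersection of $\fr p'$ with a $\theta$-stable algebraic subalgebra. We call $\fr c$ \emph{coisotropic} if it contains its orthogonal complement $\fr c^\perp$ in $\fr p'$. The next lemma is the construction of \cite[\S5]{Os15}.

\begin{lem}\label{parab}
If $\fr c$ is coisotropic, then $\fr s(\fr c):=N_{\fr k'}(\fr c)+\fr c$ is parabolic. If $\fr l$ is a $\theta$-stable Levi factor of it, then the subalgebra generated by $\fr c$ is the sum of $\fr l_n$ and the nilradical.
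\end{lem}

\begin{proof}
The subalgebra $\fr s=\fr s(\fr c)$ is algebraic. Its orthogonal complement is $[\fr c,\fr c^\perp]+\fr c^\perp$, which lies in $[\fr c,\fr c]+\fr c\subset\fr s$. The kernel of the trace form on an algebraic subalgebra is its unipotent radical. Hence $\fr s^\perp$ lies in the nilradical of a Borel subalgebra, and $\fr s$ contains that Borel subalgebra. The second assertion follows because $\fr s^\perp$ is the nilradical of $\fr s$.
\end{proof}

In particular, $\fr c$ is coisotropic if and only if $\fr c^\perp$ consists of nilpotent elements, so the condition does not depend on the form.

Write $\fr s(\fr c)=\bar{\fr q}'=\fr l'+\bar{\fr u}'$, and assume that it contains $\fr h$. For an algebraic $\bar Q'$-module $F$ on which $\fr c$ acts by zero, put
\[
\bb L(F)=\Gamma\bigl(G'/\bar Q',\ \mc H_{K'/(K'\cap\bar Q')}(G'\times_{\bar Q'}F)\bigr).
\]
Suppose that $(\fr r,\mu)$ is a datum with $\bar{\fr r}\cap\fr p'=\fr c$. The fibers of $G'/\bar R\to G'/\bar Q'$ are flag varieties of $L'_c\subset K'$, so the Borel--Weil theorem gives
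\begin{equation}\label{BW}
A_{\fr r}(\mu)=\begin{cases}\bb L(F_\mu)&\text{if $\mu$ is dominant for $\fr l'_c$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Here $F_\mu$ is the irreducible $L'$-module of highest weight $\mu$.

We also need the local structure theorem.

\begin{fact}[\cite{BLV}, \cite{Kn94a}]\label{lst}
Let a connected reductive group with Borel subgroup $B$ act on an irreducible variety $\mc X$ with an equivariant ample line bundle, which may be trivial if $\mc X$ is quasi-affine. Let $f$ be a highest weight section of a positive power of this bundle, and let $MN\supset B$ be the stabilizer of $\bb Cf$.
\begin{enumerate}
\item The sections $\bar{\fr n}f$ cut out an $M$-stable subvariety $S$ of $\mc X_f=\{f\neq0\}$, and $N\times S\to\mc X_f$ is an isomorphism.
\item Let $P(\mc X)$ be the stabilizer of the general $B$-orbits. The roots of its Levi factor are the roots orthogonal to the weights of all such $f$. If $MN=P(\mc X)$, then $[M,M]$ acts trivially on $S$.
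\end{enumerate}
\end{fact}

It follows that the weight of a highest weight section of any equivariant line bundle is a character of $P(\mc X)$. It also follows that $P(\mc X)$ is unchanged under generically finite dominant maps, under passage to an equivariant torus bundle, and under taking the product with a variety with trivial action.

\section{Models and Symbols}\label{sec:symbol}

\begin{de}
A \emph{model} $(X,Y,\mc L)$ consists of a smooth irreducible quasi-projective $G'\rtimes\langle\theta\rangle$-variety $X$, a connected component $Y$ of $X^\theta$, and an equivariant line bundle $\mc L$ on which $\theta$ acts trivially over $Y$. We require that
\[
\fr c_y:=\fr g'_y\cap\fr p'
\]
be coisotropic for all $y\in Y$. We put
\[
\mc A=\Gamma(X,\mc H_Y(\mc L)),\qquad \mc N=\mc L^2\otimes\Omega_X^{-1},
\]
where $\Omega$ denotes the canonical bundle.
\end{de}

Let $\Phi:T^*X\to\fr g'$ be the moment map. It sends the conormal space of $Y$ at $y$ onto $\fr c_y^\perp$. The requirement therefore says that $\langle\Phi,\Phi\rangle=0$ on $T^*_YX$, and it is enough to check it at general $y$.

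\begin{lem}\label{kill}
Let $\xi=(y,x)\in T^*_YX$ satisfy $\Phi(\xi)=0$. Then $\fr c_y^\perp$ annihilates $x$.
\end{lem}

\begin{proof}
Differentiating $\langle\Phi,\Phi\rangle=0$ twice at $\xi$ shows that $d\Phi(T_\xi T^*_YX)$ is isotropic. Since $T^*_YX$ is Lagrangian, the orthogonal complement of this space in $\fr p'$ consists of the elements whose vector fields are tangent to $T^*_YX$ at $\xi$. The involution $-\theta$ of $T^*X$ fixes $T^*_YX$ pointwise and changes the sign of these vector fields, so tangency means vanishing. Thus $\fr c_\xi=\fr g'_\xi\cap\fr p'$ is coisotropic. As $\fr c_\xi\subset\fr c_y$, we get $\fr c_\xi\supset\fr c_\xi^\perp\supset\fr c_y^\perp$.
\end{proof}

Let $Y^\circ\subset Y$ be the open set where $\dim\fr c_y$ is minimal. By Lemma~\ref{parab}, the spaces $\fr c_y$ lie in finitely many closed $K'$-orbits of Grassmannians. Those with $y\in Y^\circ$ therefore form a single orbit. Choose $\fr c$ in this orbit so that $\bar{\fr q}'=\fr s(\fr c)$ contains $\fr h$. Choose also a $\theta$-stable Borel subalgebra $\fr h\subset\fr b\subset\fr q'$, which defines positivity. Put
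\[
Z=\{y\in Y:\fr c_y=\fr c\}.
\]
Then $Y^\circ=K'\times_{K'\cap\bar Q'}Z$, so $Z$ is smooth and irreducible. It is stable under $L'_c$ and fixed pointwise by $L'_n\bar U'$.

The map $\wtl X:=G'\times_{\bar Q'}Z\to X$ is unramified, because its differential at $z\in Z$ is the injection $T_zY\oplus\fr p'/\fr c\to T_zX$. Its image is dense in $X_1:=\ovl{G'Y}$. Let $\mc E$ be the restriction of its normal bundle to $Z$:
\[
\mc E_z=T_zX/(T_zY+\fr p'z).
\]
Since $\theta$ acts by a scalar on $\mc E_z$ and on $\mc L_z$, the space $\fr c$ acts by zero on both. Let $\Xi\subset T^*_YX$ be the total space of $\mc E^*$, and put
\[
\Gamma_p=\Gamma(Z,\mc L\otimes\det\mc E\otimes S^p\mc E),\qquad\text{so that}\quad
\bigoplus_p\Gamma_p=\Gamma(\Xi,\mc L\otimes\det\mc E).
\]
Let $F_p\mc A$ consist of the sections annihilated by the $(p+1)$-st power of the ideal of $X_1$. This is an exhaustive filtration by $(\fr g',K')$-submodules, with $F_{-1}\mc A=0$. Membership in $F_p\mc A$ can be tested at a general point of $Y$.

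\begin{prop}\label{symbol}
There are $(\fr g',K')$-homomorphisms $\sigma_p:F_p\mc A\to\bb L(\Gamma_p)$ with kernel $F_{p-1}\mc A$.
\end{prop}

\begin{proof}
Along $Y^\circ$, the completion of $\wtl X$ is a smooth closed formal subscheme of the completion of $X$. It agrees with the completion of $X_1$ at a general point, so its ideal defines the same filtration. The $p$-th graded piece of $\mc H_Y(\mc L)|_{Y^\circ}$ is the sheaf $\mc H_{Y^\circ}(\mc L\otimes\det\mc E\otimes S^p\mc E)$ on $\wtl X$; compare \cite[Lemma 3.3]{Os15}. The map $\wtl X\to G'/\bar Q'$ is locally trivial with fiber $Z$, and $Y^\circ$ is the preimage of the $K'$-orbit of the base point. The space of sections of the graded piece is therefore $\bb L(\Gamma_p)$.
\end{proof}

The variety $\wtl\Xi=G'\times_{\bar Q'}\Xi$ is quasi-finite over $T^*X$. Define
\begin{equation}\label{defq}
Q''=L''U'':=P(\wtl\Xi).
\end{equation}
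Looking at the open set $U'\times\Xi$, we see that $L'_nU'\subset Q''\subset Q'$ and $Q''\cap L'_c=P(\Xi)$. In particular $\fr q''$ is $\theta$-stable. It does not depend on $\mc L$, and it may be larger than the subalgebra so named in \cite{Os15}.

\begin{de}
A \emph{symbol weight} is a highest weight $\mu$ of one of the $L'$-modules $\Gamma_p$. Then $(\fr q'',\mu)$ is a datum, and we write $\kappa=\mu+\rho(\fr u'')$ for its parameter. By \eqref{BW}, each $L'$-homomorphism $\tau:\Gamma_p\to F_\mu$ gives a \emph{symbol map}
\[
\bb L(\tau)\circ\sigma_p:F_p\mc A\to A_{\fr q''}(\mu).
\]
Let $I(\mu)\subset A_{\fr q''}(\mu)$ be the $D_{\fr q''}(\mu)$-submodule generated by the images of all these maps.
\end{de}

Proposition~\ref{symbol} embeds $\gr\mc A$ in a direct sum of modules $I(\mu)$. In particular, $\mc A$ is a union of submodules of finite length. The parameter $\kappa$ is dominant for $\fr l'$, but it may be negative on roots of $\fr u'$. It has the following geometric meaning.

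\begin{lem}\label{form}
Suppose that an open subset of $\Xi$ has the form $(U''\cap L'_c)\times S''$, with $S''$ stable under the maximal torus. Then $\mc N\otimes\Omega_{S''}$ has a nonzero section of weight $2\kappa$.
\end{lem}

\begin{proof}
We have $\Omega_X|_Z=\Omega_Z\otimes(\det\mc E)^{-1}\otimes\bb C_{-2\rho(\fr u')}$ and $\Omega_\Xi=\Omega_Z\otimes\det\mc E$. Hence
\[
(\mc L\otimes\det\mc E)^2=\mc N\otimes\Omega_\Xi\otimes\bb C_{-2\rho(\fr u')}.
\]
Restrict to $S''$ the square of a highest weight section of weight $\mu$, and use $\Omega_\Xi|_{S''}=\Omega_{S''}\otimes\bb C_{-2\rho(\fr u''\cap\fr l'_c)}$.
\end{proof}

\section{The Action of Knop's Algebra}\label{sec:knop}

In this section $X$ is smooth, irreducible and quasi-affine. Let $\fr a\subset\fr h^*$ be the span of the highest weights of $\mc O(X)$. By Fact~\ref{lst}, its centralizer $L_X$ is the Levi factor of $P(X)$.

\begin{fact}[Knop \cite{Kn90}, \cite{Kn94a}, \cite{Kn94b}]\label{knop}
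The closure of $\Phi(T^*X)$ is $\ovl{G'\fr a}$. There is a $G'$-stable subalgebra $\fr U\subset D(X)$, containing the image of $U(\fr g')$, whose associated graded algebra for the order filtration is the integral closure of $S(\fr g')$ in $\mc O(T^*X)$.
\end{fact}

We call any such $\fr U$ a \emph{Knop algebra}. It is a finitely generated $U(\fr g')$-module.

\begin{lem}\label{degree}
Let $\phi$ be a homomorphism from $\fr U$ to a filtered algebra in which $\deg(ab)=\deg a+\deg b$. If $\phi(\fr g')$ has degree $\leq0$, then so does $\phi(\fr U)$.
\end{lem}

\begin{proof}
The degree is bounded above on $\phi(\fr U)$, and $\deg(a^n)=n\deg a$.
\end{proof}

The map $G'/L_X\times\fr a\to\ovl{G'\fr a}$ is generically a Galois cover with group $N_W(\fr a)/Z_W(\fr a)$. Let $\mathbf M$ be the normalization of $\ovl{G'\fr a}$ in this cover. For any parabolic subgroup $P=L_XU_P$ we have
\[
\mc O(\mathbf M)=\mc O\bigl(G'\times_P(\fr a+\fr u_P)\bigr).
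\]
The fibers of $\mathbf M\to\fr a$ are irreducible of dimension $\dim G'/L_X$. The structure sheaf of $T^*(G'/P)$ has no higher cohomology (see \cite{BB}). Hence $\mc O(\mathbf M)$ is a free graded $\mc O(\fr a)$-module whose fiber at $0$ is $\mc O(T^*(G'/P))$.

For affine $X$, the next lemma is closely related to Knop's theorem that cotangent bundles are untwisted; see \cite{Lo}.

\begin{lem}\label{fiber}
An embedding of graded $S(\fr g')$-algebras $\gr\fr U\to\mc O(\mathbf M)$ induces a surjection $\gr\fr U\to\mc O(T^*(G'/P))$. Its kernel is generated by the $G'$-invariants of positive degree.
\end{lem}

\begin{proof}
As $\gr\fr U$ is normal, it equals $\mc O(\mathbf M)^{W_X}$ for a subgroup $W_X$ of the Galois group. Let $W_1\subset W_X$ be the kernel of the action on the fiber over $0$. It is enough to prove that $W_1=W_X$, for then $\mc O(\mathbf M)$ has an $\mc O(\fr a)$-basis of $W_X$-invariants.

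Call a point \emph{regular} if the orbit of its image in $\fr g'$ has dimension at least $\dim G'/L_X$. A regular point of $\mathbf M$ has a dense orbit in its fiber over $\fr a$. If $w\in W_X$ fixes such a point, then it fixes that fiber pointwise. By homogeneity it fixes the preimage of a line of $\fr a$, or of $0$, so $w\in W_1$. Thus $\mathbf M/W_1\to\mathbf M/W_X$ is \'etale over the regular points. Pull it back to the regular locus of $T^*X$. The resulting cover is connected, because $\gr\fr U$ is integrally closed in the function field of $T^*X$.

Take $P=P(X)$, with Lie algebra $\fr l_X+\fr u_P$, and an open set $U_P\times S\subset X$ as in Fact~\ref{lst}(2). After shrinking $S$, the stabilizer in $\fr l_X+\fr u_P$ of each $x\in S$ is $\fr l_X\cap\fr a^\perp$. Hence
\begin{equation}\label{cotangent}
\Phi(T^*_xX)+\fr u_P=\bar{\fr u}_P+\fr a+\fr u_P.
\end{equation}
So the conjugates of $\Phi(T^*_xX)$ under a suitable central cocharacter of $L_X$ converge to a subspace containing $\fr a+\bar{\fr u}_P$. In $\fr a+\bar{\fr u}_P$ the non-regular points have codimension at least two. Indeed, they lie over a proper closed subset of $\fr a$, and they form a proper subset of each fiber by Richardson's dense orbit theorem. The non-regular points form a closed $G'$-stable cone, so by semicontinuity they have codimension at least two in $T^*_xX$.

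By purity, our cover extends to a connected \'etale cover of $T^*(U_P\times S)$. It remains connected over the subbundle $C$ of covectors that annihilate the $U_P$-orbits, since both bundles retract to the base. By \eqref{cotangent}, $\Phi$ maps $C$ into $\fr a+\fr u_P$, and the induced map to $\fr a$ is surjective. For general $a\in\fr a$ we have $a+\fr u_P\simeq U_P\cdot a$. Therefore the Galois cover $\mathbf M\to\ovl{G'\fr a}$ splits over a dense open subset of $C$, and so does ours. Hence $W_1=W_X$.
\end{proof}

Now let $(X,Y,\mc O)$ be a model. Then $\Xi$ and $\wtl\Xi$ are quasi-affine. Let $\fr a'$ be the span of the weights of the rational $B$-eigenfunctions on $\wtl\Xi$; its centralizer is $\fr l''$. As $\mu$ runs over the symbol weights, the weights $\mu+\rho$ lie in a single coset $\bb A$ of $\fr a'$.

\begin{prop}\label{action}
Let $\fr U$ be a Knop algebra and put $\fr Z=\fr U^{G'}$.
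\begin{enumerate}
\item The algebra $\fr Z$ is a central normal subalgebra of $\fr U$. It has an embedding in $\mc O(\bb A)$ compatible with the Harish-Chandra homomorphism of the center of $U(\fr g')$.
\item The algebra $\fr U$ preserves each $F_p\mc A$. For every symbol weight $\mu$ there is a surjection $\fr U\to D_{\fr q''}(\mu)$, compatible with $U(\fr g')$, for which all symbol maps are $\fr U$-linear. Its kernel is generated by the elements of $\fr Z$ that vanish at $\mu+\rho$.
\end{enumerate}
\end{prop}

\begin{proof}
We may replace $Z$ by its intersection with the smooth locus of $X_1$, since the old $\Gamma_p$ is a direct summand of the new one. Let $\fr U_0\subset\fr U$ be the image of $U(\fr g')$. We take leading terms twice.

First filter differential operators by the amount by which they lower the order of vanishing along $X_1$. The associated graded algebra consists of differential operators on the normal bundle, so it is a domain. By Lemma~\ref{degree}, $\fr U$ has degree $\leq0$, and therefore preserves $F_p\mc A$. The degree zero part of $d\in\fr U$ is a homothety-invariant operator on the normal bundle. Pull it back to $\wtl X$ and apply the Fourier transform in the fibers. We obtain an operator $d'$ on the line bundle $\det\mc E$ over $\wtl\Xi$, of order at most that of $d$, such that $\sigma_p(dv)=d'\sigma_p(v)$.

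The map $d\mapsto d'$ is injective on $\fr U_0$. Indeed, if $d'=0$, then $d$ raises the order of vanishing of every function. But $d\in\fr U_0$ preserves each irreducible $G'$-submodule of $\mc O(X)$, and the nonzero elements of such a submodule all vanish to the same order.

Next restrict $d'$ to $U'\times\Xi$. Write $\Gamma(\Xi,\det\mc E)=\bigoplus_\mu F_\mu\otimes\Gamma^\mu$, where $\Gamma^\mu$ is the space of highest weight sections of weight $\mu$. Filter this space and $\mc O(\Xi)$ by the value on highest weights of a generic linear form that is positive on the positive roots. The associated graded multiplication is the Cartan product \cite{Po}. Thus $\gr\mc O(\Xi)$ is a domain and $\gr\Gamma(\Xi,\det\mc E)$ is torsion-free of rank one over it. Moreover, $U'\times\Spec\gr\mc O(\Xi)$ is birational to $G'/H\times\Spec\bb K$. Here $H\subset\bar Q''$ is the common kernel of the weights of the rational $B$-eigenfunctions on $\wtl\Xi$, and $\bb K=\bb C(\wtl\Xi)^B$.

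A differential operator on $\Xi$ is $L'_c$-finite, so it shifts highest weights by elements of a finite set. It therefore has a leading term, which is a differential operator on the associated graded module. The elements of $\fr U_0$ preserve each summand $\mc O(U')\otimes F_\mu\otimes\Gamma^\mu$. By Lemma~\ref{degree}, taking parts of degree zero gives a homomorphism
\[
\phi:\fr U\to\mathbf D\otimes D(\bb K),
\]
which is injective on $\fr U_0$ and does not increase the order. Here $\mathbf D$ is the algebra of differential operators on an equivariant line bundle over $G'/H$ that are invariant under the torus $\bar Q''/H$. The coefficients are regular along $G'/H$ because $\fr U$ is $G'$-finite. Apply Lemma~\ref{degree} to the order filtration of $D(\bb K)$, and then to the discrete valuations of $\bb K$. This shows that $\phi(\fr U)\subset\mathbf D$.

We thus obtain a finite homomorphism
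\[
\gr\phi:\gr\fr U\to\mc O\bigl(G'\times_{\bar Q''}(\fr a'+\bar{\fr u}'')\bigr).
\]
The dimension of the target is at least the Gelfand--Kirillov dimension of $\fr U_0$, which is the dimension of the domain $\gr\fr U$. So $\gr\phi$ and $\phi$ are injective. It follows that $\ovl{G'\fr a'}=\ovl{G'\fr a}$, so $\fr a'$ is conjugate to $\fr a$ and the target is $\mc O(\mathbf M)$. Since $\mathbf D^{G'}=\mc O(\bb A)$ is central and $\gr\fr Z$ is normal, (1) follows. By Lemma~\ref{fiber}, the composite $\fr U\to\mathbf D\to D_{\fr q''}(\mu)$ is surjective and has the stated kernel.

It remains to see that $d'$ has no terms below its leading term. By (1), $d'$ commutes with the center of $U(\fr g')$, so it preserves the $G'$-isotypic components of $\Gamma(\wtl\Xi,\det\mc E)$. The center of $U(\fr l'_c)$, acting along the fibers $\Xi$, is scalar on each of these components. As $\wtl\Xi$ is quasi-affine, $d'$ commutes with this center as a differential operator. Hence $d'$ preserves each $\bb L(F_\mu)\otimes\Gamma^\mu$, and acts there as $\phi(d)\otimes1$.
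\end{proof}

\section{Passage to a Linear Slice}\label{sec:slice}

Let $(X,Y,\mc L)$ be a model with $X$ projective. Let $\mc P$ be an ample equivariant line bundle on which $\theta$ acts trivially over $Y$. Take a highest weight section $f$ of a positive power of $\mc P$ that does not vanish identically on $Z$. Its weight is trivial on $\fr h\cap\fr l'_n$, hence $\theta$-invariant. Replacing $f$ by $f+\theta f$, we may assume that $\theta f=f$.

Fact~\ref{lst} gives a $\theta$-stable parabolic subgroup $MN\supset Q''$ and a decomposition $X_f=N\times S$, where $S$ is smooth, affine and $\theta$-stable. Put $S^+=Y\cap S$, and let $S_0$ be the set of $M_n$-fixed points in $S^+$. By Lemma~\ref{parab} we have $\fr u'\cap\fr m\subset\fr m_n$, and so $\fr m_c\subset\fr l'_c$.

\begin{lem}\label{slice}
\begin{enumerate}
\item The triple $(S,S^+,\mc L|_S)$ is a model for $M$ and for $M_n$. Its data $Z_S$, $\mc E$, $\fr q'$ and $\fr q''$ are obtained from those of $X$ by restriction and intersection. Moreover, $X_1\cap X_f=N\times\ovl{M_nS^+}$.
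\item The set $S_0$ is irreducible and meets the closure of the $M_n$-orbit of each point of $S^+$. For $y\in S_0$ we have $\fr c_y=(\fr m+\bar{\fr n})\cap\fr p'$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We have $Y_f=(N\cap K')\times S^+$. The sections $\bar{\fr u}'f$ vanish on $Z$, so Fact~\ref{lst} for $L'_c$ gives $\ovl Z_f=(N\cap L'_c)\times(\ovl Z\cap S)$. A dimension count now shows that $(K'\cap M)(Z\cap S)$ is dense in $S^+$. So the general stabilizer in $\fr m\cap\fr p'$ is conjugate to $\fr c\cap\fr m$. Its normalizer in $\fr k'\cap\fr m$ normalizes $\fr c=(\fr c\cap\fr m)+(\bar{\fr n}\cap\fr p')$, and hence $\fr s(\fr c\cap\fr m)=\bar{\fr q}'\cap\fr m$.

For $z\in\ovl Z\cap S$ we have $T_zX=\fr n\oplus T_zS$ and $\fr c_z=(\fr c_z\cap\fr m)+(\bar{\fr n}\cap\fr p')$. This identifies $Z_S$ and $\mc E$. The other assertions follow because $N\times\wtl S$ and $N\times\wtl\Xi_S$ are open in $\wtl X$ and $\wtl\Xi$, respectively.

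(2) Embed $S$ in an $M$-module, and let $\zeta$ be the sum of the coroots of $\fr u'\cap\fr m$. A point $z\in\ovl Z\cap S$ is annihilated by $\fr l'_n+(\bar{\fr u}'\cap\fr m)$. Its components in the nontrivial $M_n$-types therefore have negative $\zeta$-weights, and $\lim_{t\to\infty}\zeta(t)z$ is the projection of $z$ to the $M_n$-invariants. Since $\ovl Z\cap S$ is stable under a parabolic subgroup of $K'\cap M$, we have $S^+=(K'\cap M)(\ovl Z\cap S)$. So the projection maps $S^+$ onto $S_0$, and the assertions follow.
\end{proof}

For $y\in S_0$ write $T_yS=V_0\oplus V$, where $V_0$ is the space of $M_n$-invariants and $V$ is its invariant complement. Let $V=V^+\oplus V^-$ be the decomposition into eigenspaces of $\theta$. Up to isomorphism, $V$ does not depend on $y$. We regard $V^*$ as the space of covectors at $y$ that annihilate $\fr n\oplus V_0$. Lemma~\ref{kill} gives
\begin{equation}\label{nkills}
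(\bar{\fr n}\cap\fr p')\cdot(V^-)^*=0.
\end{equation}

By Luna's slice theorem \cite{Lu}, there is a saturated affine open neighborhood $S'$ of $y$ with an \'etale $M_n\rtimes\langle\theta\rangle$-map
\begin{equation}\label{luna}
S'\to V_0\oplus V,\qquad
\mc O(S')=\mc O(S')^{M_n}\otimes_{\mc O(V_0\oplus V)^{M_n}}\mc O(V_0\oplus V).
\end{equation}
We may assume that $\mc L$ is equivariantly trivial on $S'$. By Lemma~\ref{slice}(2), these neighborhoods cover $S^+$. An \'etale map preserves isotropy algebras. Hence $(V,V^+,\mc O)$ is a model for $M_n$, with parabolic subalgebras $\fr q'\cap\fr m_n$ and $\fr q''\cap\fr m_n$. We mark its other data with a subscript $V$. Its module is the Fock module $\mc A_V=\mc O(V^+)\otimes S(V^-)$.

For a symbol weight $\mu$ of $X$, let $\mu_n$ be its restriction to $\fr m_n$. We have
\[
A_{\fr q''\cap\fr m}(\mu)=A_{\fr q''\cap\fr m_n}(\mu_n)\otimes F^c
\]
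with $F^c$ an irreducible $M_c$-module. We put $I_V(\mu_n)=0$ if $\mu_n$ is not a symbol weight of $V$.

\begin{prop}\label{local}
Under the embedding of Lemma~\ref{stages}, we have
\[
I(\mu)\subset\delta_N\otimes I_V(\mu_n)\otimes F^c.
\]
\end{prop}

\begin{proof}
The right side is stable under $D_{\fr q''}(\mu)$, so it suffices to treat an element $\bb L(\tau)\sigma_p(v)$. We may assume that $v$ is a generalized eigenvector of the Casimir operator, with the same eigenvalue as on $A_{\fr q''}(\mu)$. Then $\sigma_p(v)\in\bb L(F)$ for a finite-dimensional $F\subset\Gamma_p$ whose highest weights $\mu'$ all satisfy $|\mu'+\rho|=|\mu+\rho|$.

If $\mu$ were a weight of $F_{\mu'}$ with $\mu'\neq\mu$, we would have $|\mu+\rho|<|\mu'+\rho|$. So the isotypic component of $F$ of highest weight $\mu$ for $L'\cap M$ consists of $(N\cap L'_c)$-invariant sections. Restriction to $Z_S$ is injective on it. Let $F^M_\mu$ be the quotient of $F_\mu$ by $(\bar{\fr n}\cap\fr l'_c)F_\mu$. It follows that the map $F\to F^M_\mu$ induced by $\tau$ is the restriction to $Z_S$, followed by an $(L'\cap M)$-homomorphism $\tau_S$ defined on all sections over $Z_S$.

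The restriction of $v$ to $X_f=N\times S$ lies in $\delta_N\otimes F_p\mc A_S$. Its image under $1\otimes\sigma_p^S$ is the restriction of $\sigma_p(v)$ to $N\times\wtl S$. Consequently
\[
\bb L(\tau)\sigma_p(v)=\bigl(1\otimes\bb L(\tau_S)\sigma^S_p\bigr)(v|_{X_f})
\quad\text{in }\ \delta_N\otimes A_{\fr q''\cap\fr m}(\mu).
\]

It remains to show that the symbol maps of the $M_n$-model $S$ with values in $A_{\fr q''\cap\fr m_n}(\mu_n)$ have their images in $I_V(\mu_n)$. By complete reducibility we may replace $S$ by $S'$. The filtration and the maps $\sigma_p$ commute with \'etale pull-back. By \eqref{luna}, $F_p\mc A_{S'}$ is spanned by products of $M_n$-invariant functions with pull-backs of elements of
\[
F_p\mc A_{V_0\oplus V}=\sum_iF_i\mc A_{V_0}\otimes F_{p-i}\mc A_V.
\]
Fix the invariant function and the factor in $F_i\mc A_{V_0}$. Then a symbol map of $S'$ becomes a symbol map on $F_{p-i}\mc A_V$, as required.
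\end{proof}

\section{Moment Polytopes}\label{sec:polytope}

\begin{de}
A \emph{flag model} is a model in which $X$ is a flag variety of some reductive group and $\mc N$ is nef.
\end{de}

Fix a flag model and a symbol weight $\mu$. The tangent bundle of $X$ is globally generated, so $T^*X\subset X\times E$ for a finite-dimensional $G'\rtimes\langle\theta\rangle$-module $E$. Choose a highest weight section $f_0$ of $\Omega_X^{-2}$ that does not vanish on all of $Z$, and let $\nu_0$ be its weight. For an even integer $m>0$ put
\[
\mc P=\mc N^m\otimes\Omega_X^{-2},\qquad \wtl\kappa=2m\kappa+\nu_0.
\]
The bundle $\mc P$ is ample because $\mc N$ is nef.

Consider the highest weight vectors in $\Gamma(X,\mc P^k)\otimes\mc O(E)$, for $k>0$, that do not vanish identically on $\Xi$. Their weights, divided by $k$, are the rational points of a rational convex polyhedron $\Delta_\Xi$ in the dominant chamber (see \cite{Br}). Using the zero section $Z$ in place of $\Xi$ gives a polytope $\Delta\subset\Delta_\Xi$. By Fact~\ref{lst}(2), applied to $\ovl{G'\Xi}$, the roots orthogonal to $\Delta_\Xi$ are those of $\fr l''$.

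Restriction to $\ovl\Xi$ factors through the $\bar{\fr u}'$-coinvariants. Hence $\Delta_\Xi$ and $\Delta$ are also given by the highest weights of $L'$ in the homogeneous coordinate rings of $\ovl\Xi$ and $\ovl Z$. Now $\ovl\Xi\subset\ovl Z\times E^{\bar{\fr u}'}$, and the weights of $(E^{\bar{\fr u}'})^*$ are nonnegative on the roots of $\fr u'$. A highest weight in a tensor product is a highest weight of the first factor plus a weight of the second. Therefore
\begin{equation}\label{min}
\min_{\Delta_\Xi}\,\langle\,\cdot\,,\gamma\rangle=\min_\Delta\,\langle\,\cdot\,,\gamma\rangle
\end{equation}
whenever $\gamma$ is a nonnegative combination of roots of $\fr u'$.

Let $\nu$ be a rational point of $\Delta$. It comes from a section $f$, and we use the notation of Section~\ref{sec:slice}. The roots of $\fr m$ are the roots orthogonal to $\nu$. We choose $y\in S_0$ with closed $M$-orbit.

\begin{lem}\label{inside}
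Suppose that $\kappa$ is nonnegative on the positive roots of $\fr m$ and that $\mc E_V=0$. Then $\wtl\kappa-\nu$ lies in the tangent cone of $\Delta_\Xi$ at $\nu$.
\end{lem}

\begin{proof}
We first show that every $(z,x)\in\ovl\Xi_f$ is fixed by $\fr c_z$. Translating by $N\cap L'_c$, we may assume that $z\in S$. Since $\mc E_V=0$, the covector $x$ is pulled back from $V_0$ in a chart \eqref{luna}. So it is fixed by $\fr c_z\cap\fr m$. It is also fixed by $\bar{\fr n}\cap\fr p'\subset\fr c$.

Let $C$ be either $\Delta_\Xi$ or a facet of $\Delta_\Xi$ containing $\nu$. We must check that $\wtl\kappa$ lies in the affine space, respectively the half-space, determined by $C$. Suppose that a positive root $\alpha$ vanishes on $C$ but not on $\Delta_\Xi$. Then the half-space is given by $\alpha\geq0$, and $\alpha$ is a root of $\fr m$. The inequality holds by assumption, because $\nu_0$ is dominant.

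In the remaining cases, choose a highest weight vector $f_1$ divisible by $f$, of degree $k$ and weight $k\nu_1$, that does not vanish on $\Xi$ and has $\nu_1$ in the relative interior of $C$. The stabilizer of $\bb Cf_1$ is $Q''$. So $\fr u'$ acts freely at each $(z,x)\in\ovl\Xi_{f_1}$. As $\fr c_z=\fr c\oplus(\fr c_z\cap\fr u')$ fixes this point, we get $\fr c_z=\fr c$. Thus $\ovl\Xi_{f_1}\subset\Xi$, and Fact~\ref{lst} gives
\[
\ovl\Xi_{f_1}=(U''\cap L'_c)\times S''
\]
with $S''$ smooth and affine. The weights of $\mc O(S'')$ lie in the tangent cone of $\Delta_\Xi$ at $\nu_1$. So do the weights of pluricanonical forms on $S''$, since these are generated by functions and their differentials. If $\omega$ is the section of Lemma~\ref{form}, then $(\omega^mf_0)^k/f_1$ is a nonzero pluricanonical form of weight $k(\wtl\kappa-\nu_1)$. This gives the required condition.
\end{proof}

\begin{lem}\label{move}
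Let $\fr v\subset\fr n$ be a $\theta$-stable $M$-submodule. Suppose that $\bar{\fr v}$ annihilates a nonzero vector of $(V^-)^*\subset E$. Then there is a weight $\eta$ such that $\nu+\epsilon\eta\in\Delta$ for small $\epsilon>0$, such that $\eta$ is nonpositive on the roots of $\fr v$, and such that $\eta$ is positive on some positive root of $\fr m$.
\end{lem}

\begin{proof}
Let $E_1$ be the sum of the nontrivial $M_n$-types in the $M$-module $E^{\bar{\fr v}}$. The space $V^*\cap E_1$ is nonzero and is stable under $\theta$ and under the reductive group $M_y\supset M_n$. It meets $(V^+)^*$ nontrivially, because $\fr m\cap\fr p'$ generates $\fr m_n$ and reverses parity.

Choose an $M_y$-equivariant projection $E_1\to V^*\cap E_1$. By Frobenius reciprocity it gives an $M$-map from $E_1$ to the sections of the conormal bundle of $My$ in $S$. Lift this to an $M$-map from $E_1$ to the ideal of $My$ in $\mc O(S)$. The differentials at $y$ show that the image of some irreducible $E_2\subset E_1$ does not vanish on $S^+$. Hence it does not vanish on $Z_S$. Restriction to $Z_S$ factors through the $(\bar{\fr u}'\cap\fr m)$-coinvariants, so the highest weight vector of $E_2$ does not vanish on $Z_S$ either. Let $\eta$ be its weight.

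Extend this function to $X_f$ by $N$-invariance and multiply it by a high power of $f$. This shows that $\nu+\epsilon\eta\in\Delta$. The two sign conditions hold because $\bar{\fr v}$ annihilates $E_2$, and because $M_n$ acts nontrivially on $E_2$ while $\eta$ vanishes on $\fr h\cap\fr p'$.
\end{proof}

\section{The Branching Law}\label{sec:branch}

\begin{de}
Let $\mu$ be a symbol weight of a model. A simple $D_{\fr q''}(\mu)$-module $\pi$ has \emph{fair type} $(\fr r,\mu_1)$ if the following hold.
\begin{itemize}
\item The datum $(\fr r,\mu_1)$ is weakly fair and associate to $(\fr q'',\mu)$.
\item There is an isomorphism $D_{\fr q''}(\mu)\simeq D_{\fr r}(\mu_1)$, compatible with the maps from $U(\fr g')$, under which $\pi\simeq A_{\fr r}(\mu_1)$.
\end{itemize}
\end{de}

We prove the next two propositions together. The assertions about fixed vectors are needed for the induction.

\begin{prop}\label{flag}
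In a flag model, every simple subquotient $\pi$ of $I(\mu)$ has a fair type $(\fr r,\mu_1)$ such that $\bar{\fr r}\cap\fr p'$ fixes a point $(y,x)\in T^*_YX$. If $\kappa$ is not dominant, we can take $x\neq0$.
\end{prop}

\begin{prop}\label{fock}
Suppose that $\fr p'$ generates $\fr g'$. Let $V$ be a $G'\rtimes\langle\theta\rangle$-module with $V^{G'}=0$ such that $(V,V^+,\mc O)$ is a model. Then every simple subquotient $\pi$ of $I(\mu)$ has a fair type $(\fr r,\mu_1)$. If $\kappa$ is not dominant or $\mc E\neq0$, we can arrange that $\bar{\fr r}\cap\fr p'$ annihilates a nonzero vector of $(V^-)^*$.
\end{prop}

If $\kappa$ is dominant, both propositions hold with $(\fr r,\mu_1)=(\fr q'',\mu)$. Indeed, $\pi=A_{\fr q''}(\mu)$ by Fact~\ref{fair}, and $\fr c$ fixes $\Xi$ pointwise. This includes the cases of dimension zero. From now on we assume that $\kappa$ is not dominant.

\begin{proof}[Proof of Proposition~\ref{fock}, given Proposition~\ref{flag} in dimensions below $n=\dim V$]
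The center of $\fr g'$ lies in $\fr p'$, hence in every $\fr c_y$. It annihilates $V^+$ and reverses parity, so it acts nilpotently, and therefore by zero. Thus $\det V$ is trivial. Both $V^+$ and $V^-$ are nonzero.

Let $\mc A=\bigoplus_k\mc A_k$ be the decomposition under the Euler operator, and let $\fr U$ be a Knop algebra. Lemma~\ref{degree}, applied to the two filtrations of $D(V)$ by Euler weight, shows that $\fr U$ commutes with the Euler operator. Let $I_k(\mu)$ be the sum of the images of the spaces $F_p\mc A_k$ under the symbol maps. By Proposition~\ref{action}, $I(\mu)=\sum_kI_k(\mu)$ is a sum of $\fr U$-submodules. So for some $k$, the module $\pi$ is a $\fr U$-subquotient of $I_k(\mu)$, and hence of $\mc A_k$.

Suppose that $2k+n\geq0$. Then $(\bb P(V),\bb P(V^+),\mc O(k))$ is a flag model, because $\mc N=\mc O(2k+n)$. It has the same $\fr q'$ and $\fr q''$ as $V$, and its module $I(\mu)$ contains $I_k(\mu)$. Proposition~\ref{flag} gives a fair type. It also gives a line $\ell\subset V^+$ and a nonzero element of $\ell\otimes(V^-)^*$, both fixed by $\bar{\fr r}\cap\fr p'$. By parity, $\bar{\fr r}\cap\fr p'$ annihilates $\ell$, and hence also a nonzero vector of $(V^-)^*$.

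Suppose that $2k+n<0$. The Fourier isomorphism $D(V)\simeq D(V^*)$ is compatible with the maps from $\fr g'$. It identifies $\mc A$ with the module of $(V^*,(V^-)^*,\mc O)$, which is a model because it has the same conormal variety. It sends $\mc A_k$ to the component of degree $k^*=-k-n$, and $2k^*+n>0$. It preserves the order of operators of Euler weight zero, so it takes $\fr U$ to a Knop algebra of $V^*$. We mark the data of this model with a star.

By Propositions~\ref{symbol} and \ref{action}, $\pi$ is a $\fr U$-subquotient of some $I_{k^*}(\mu^*)$. Proposition~\ref{flag} for $\bb P(V^*)$ gives it a fair type $(\fr r,\mu_1)$ as a module over $D_{\fr q''^*}(\mu^*)$. The space $\bar{\fr r}\cap\fr p'$ fixes a point of $\bb P((V^-)^*)$, so it annihilates a nonzero vector of $(V^-)^*$. It remains to compare the two sides.

The character of $\fr Z$ on $\pi$ is evaluation at $\mu+\rho\in\bb A$, and also evaluation at $\mu^*+\rho^*\in\bb A^*$. By Proposition~\ref{action}(2), $D_{\fr q''}(\mu)$ and $D_{\fr q''^*}(\mu^*)$ are the same quotient of $\fr U$. By Proposition~\ref{action}(1), $\bb A$ and $\bb A^*$ have the same image in $\fr h^*/W$, so $w\bb A^*=\bb A$ for some $w\in W$. The normalization of this image is the quotient of $\bb A$ by its stabilizer in $W$, and its coordinate ring lies in the normal ring $\fr Z$. So we can choose $w$ with $w(\mu^*+\rho^*)=\mu+\rho$.

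Finally, $\fr l''$ is the centralizer of the direction $\fr a'$ of $\bb A$. Since $\mc N$ is trivial on $V$, Lemma~\ref{form} shows that $\kappa\in\fr a'$. Hence $\kappa$ is the orthogonal projection of $\mu+\rho=\kappa+\rho(\fr l'')$ to $\fr a'$. The same holds for $V^*$, so $w$ shows that the two data are associate.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{flag}, given Proposition~\ref{fock} in dimensions at most $\dim X$]
Let $\Psi$ be the set of positive roots on which $\kappa$ is negative. It is a nonempty $\theta$-stable set of roots of $\fr u'$. Choose $m$ in Section~\ref{sec:polytope} so large that $\wtl\kappa$ is also negative on $\Psi$.

\emph{Step 1: the datum attached to a rational point $\nu\in\Delta$.}
By Proposition~\ref{local}, $\pi$ is a subquotient of the $K'$-finite part of $\delta_N\otimes\pi_n\otimes F^c$ for some simple subquotient $\pi_n$ of $I_V(\mu_n)$. Let $(\fr r_n,\mu_{1,n})$ be a fair type of $\pi_n$ as in Proposition~\ref{fock}. Put
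\[
\fr r=\fr r_n+(\fr q''\cap\fr m_c)+\fr n.
\]
Let $\mu_1$ be equal to $\mu_{1,n}$ on $\fr h\cap\fr m_n$ and to $\mu$ on $\fr h\cap\fr m_c$. Since $\rho(\fr n)$ vanishes on $\fr m_n$, an element $w$ of the Weyl group of $\fr m_n$ carries $\fr l''$ and $\kappa$ to the Levi factor of $\fr r$ and $\kappa_1=\mu_1+\rho(\fr u(\fr r))$. Then $\mu_1-w\mu$ is a sum of roots, so $(\fr r,\mu_1)$ is a datum, and it is associate to $(\fr q'',\mu)$. The weight $\kappa_1$ is dominant for $\fr r\cap\fr m$.

Lemma~\ref{stages} gives an isomorphism $D_{\fr q''}(\mu)\simeq D_{\fr r}(\mu_1)$ under which $\pi$ is a subquotient of $A_{\fr r}(\mu_1)$. In particular, $A_{\fr r}(\mu_1)\neq0$. The space $\bar{\fr r}\cap\fr p'$ fixes $y$. By Proposition~\ref{fock} and \eqref{nkills}, we may also assume the following.
\begin{itemize}
\item[$(*)$] If $\Psi$ contains a root of $\fr m$, or if $\mc E_V\neq0$, then $\bar{\fr r}\cap\fr p'$ annihilates a nonzero $x\in(V^-)^*\subset T^*_yX$.
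\end{itemize}

\emph{Step 2: some point of $\Delta$ is orthogonal to $\Psi$.}
Suppose not. Let $\nu'\in\Delta$ minimize $\sum_{\alpha\in\Psi}\langle\nu',\alpha\rangle^2$, and put
\[
\gamma=\sum_{\alpha\in\Psi}\langle\nu',\alpha\rangle\,\alpha.
\]
Then $\nu'$ lies in the face $C$ of $\Delta$ on which $\langle\,\cdot\,,\gamma\rangle$ is minimal. Apply Step 1 to a rational point $\nu$ in the relative interior of $C$. We have
\begin{equation}\label{separate}
\langle\wtl\kappa,\gamma\rangle<0<\langle\nu,\gamma\rangle.
\end{equation}
A positive root that vanishes at $\nu$ vanishes on all of $C$. So the roots that occur in $\gamma$ with nonzero coefficient belong to $\fr n$. By \eqref{min}, \eqref{separate} and Lemma~\ref{inside}, the hypothesis of $(*)$ holds. Let $x$ be the resulting vector.

Let $\fr v\subset\fr n$ be the sum of the irreducible $M$-submodules that contain a root of $\Psi$. We claim that $\bar{\fr v}x=0$. Put $\fr c_1=\bar{\fr r}\cap\fr p'$. By Lemma~\ref{parab}, we can write $\fr s(\fr c_1)=\fr l_{1,c}\oplus\fr i$, where $\fr i$ is the subalgebra generated by $\fr c_1$. It is an ideal, and it annihilates $x$. Fix a $\theta$-stable Borel subalgebra $\fr h\subset\fr b_1\subset\fr r$. Since $A_{\fr r}(\mu_1)\neq0$, \eqref{BW} shows that $\mu_1$, and hence $\kappa_1$, is dominant for $\fr b_1\cap\fr l_{1,c}$.

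Let $\fr v_1$ be an irreducible summand of $\fr v$, and let $\alpha$ be its lowest root with respect to $\fr b_1\cap\fr m$. The weight $\kappa_1=w\kappa$ is negative on some root of $\fr v_1$ and is dominant for $\fr b_1\cap\fr m$. So $\langle\kappa_1,\alpha\rangle<0$. Thus $\alpha$ is not a root of $\fr l_{1,c}$, and $\fr g'_{-\alpha}\subset\fr i$. This root space generates $\bar{\fr v}_1$ under $\bar{\fr b}_1\cap\fr m$, which normalizes $\fr i$. Hence $\bar{\fr v}_1\subset\fr i$, and the claim follows.

Take $\eta$ as in Lemma~\ref{move}. Then $\langle\eta,\gamma\rangle\leq0$, so $\nu+\epsilon\eta$ lies in $C$. But some positive root vanishes at $\nu$ and not at $\nu+\epsilon\eta$. This is a contradiction.

\emph{Step 3: conclusion.}
The points of $\Delta$ orthogonal to $\Psi$ form a nonempty face. Apply Step 1 to a rational point of it. Then $\Psi$ consists of roots of $\fr m$, so $\kappa$ is nonnegative on the roots of $\fr n$. The same is true of $\kappa_1=w\kappa$, and therefore $(\fr r,\mu_1)$ is weakly fair. By Fact~\ref{fair}, $\pi\simeq A_{\fr r}(\mu_1)$. The point $(y,x)$ is supplied by $(*)$.
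\end{proof}

This completes the induction. We return to the groups of the introduction. For a $\theta$-stable parabolic subalgebra $\fr q\subset\fr g$, put $X=G/\bar Q$ and $Y=K/(K\cap\bar Q)$.

\begin{thm}\label{main}
Let $G'_0$ be a connected $\theta$-stable reductive subgroup of a connected real linear reductive group $G_0$, with algebraic complexifications $G'\subset G$. Let $\lambda$ be linear, unitary and weakly fair. Suppose that $A_{\fr q}(\lambda)$ is nonzero and discretely decomposable as a $(\fr g',K')$-module. Then there is an isomorphism of $(\fr g',K')$-modules
\[
A_{\fr q}(\lambda)\simeq\bigoplus_jA_{\fr q_j}(\lambda_j),
\]
where the $\fr q_j$ are $\theta$-stable parabolic subalgebras of $\fr g'$ and the $\lambda_j$ are linear, unitary and weakly fair.

Moreover, $(X,Y,\mc L_\lambda)$ is a flag model, and each $(\fr q_j,\lambda_j)$ is associate to $(\fr q'',\mu)$ for one of its symbol weights $\mu$. In particular, the Levi factors of all the $\fr q_j$ are $G'$-conjugate to the subalgebra $\fr l''$ of \eqref{defq}, which does not depend on $\lambda$.
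\end{thm}

\begin{proof}
The associated variety of $A_{\fr q}(\lambda)$ is $\operatorname{Ad}(K)(\bar{\fr u}\cap\fr p)$, and discrete decomposability implies that its projection to $\fr g'$ consists of nilpotent elements \cite{Ko98}; see also \cite[Fact 7.1]{Os15}. This projection is $\Phi(T^*_YX)$, so $(X,Y,\mc L_\lambda)$ is a model, with $\mc A=A_{\fr q}(\lambda)$. The bundle $\mc N$ corresponds to $2(\lambda+\rho(\fr u))$ and is therefore nef.

Let $\widehat X\to X$ be the principal bundle for $T=(\bb C^\times)^2$ defined by $\mc L_\lambda$ and $\Omega_X^{-2}$. It is quasi-affine. Together with the preimage of $Y$ and the trivial line bundle, it is a model for $G'\times T$, where $\theta$ acts trivially on $T$. The module $\mc A$, with its filtration and its symbol maps, is a $T$-weight space in the module of this model. Let $\fr U$ be a Knop algebra of $\widehat X$.

By Proposition~\ref{action}, $\fr U$ preserves $\mc A$ and its filtration. Furthermore, $\gr\mc A$ embeds $\fr U$-linearly in a direct sum of modules $I(\mu)$, on each of which $\fr U$ acts through a surjection onto $D_{\fr q''}(\mu)$. Since $\fr U$ is finite over $U(\fr g'\oplus\fr t)$, the finitely generated $\fr U$-submodules of $\mc A$ have finite length. So $\mc A$ has an exhaustive ascending filtration with simple $\fr U$-modules as successive quotients. By Proposition~\ref{flag}, each quotient is isomorphic, as a $(\fr g',K')$-module, to some $A_{\fr q_j}(\lambda_j)$ of the stated kind.

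Being unitarizable and discretely decomposable, $\mc A$ is a semisimple $(\fr g',K')$-module. It is therefore the direct sum of these quotients.
\end{proof}

\end{document}
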